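\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\fB}{\mathfrak B}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Hh}{\operatorname{Homeo}^{h}}
\newcommand{\Hp}{\operatorname{Homeo}^{pi}}
\newcommand{\hH}{\widehat H}
\newcommand{\hw}{\widehat\omega}
\newcommand{\tM}{\widetilde M}
\DeclareMathOperator{\rk}{rk}

\title[Mapping class groups without geometric duals]{Topological mapping class groups of 4-manifolds without geometric duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cha proved that the pseudoisotopy-trivial and homotopy-trivial mapping class groups of a 4-manifold with infinite fundamental group have a common free abelian retract of infinite rank, provided that two finiteness conditions hold and some embedded disk has a geometric dual sphere in the boundary. For compact manifolds, we show that neither the disk nor the sphere is needed when the fundamental group is torsion-free hyperbolic, or belongs to a large class of relatively hyperbolic groups. The manifolds may be closed or non-smoothable. For arbitrary infinite fundamental groups, a singular disk with an algebraic dual suffices.
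\end{abstract}

\maketitle

\section{Introduction}

On a compact simply connected 4-manifold, a homeomorphism which is homotopic to the identity rel boundary is isotopic to the identity \cite{Per,Qui,OP,GGHKP}. When the fundamental group is infinite, the difference between homotopy and isotopy can be a group of infinite rank, and one would like to know when this happens.

Most known examples are smooth manifolds of a special form. Budney and Gabai treated $S^1\times D^3$ and closed hyperbolic 4-manifolds \cite{BG19,BG25}, and Niu extended the latter result to variable negative curvature \cite{Niu}. Lin, Xie and Zhang treated products of 3-manifolds with an interval and certain manifolds with a 1-handle \cite{LXZ25,LXZ26}. For related results in the smooth category see \cite{Wat,Sin,LWXZ}, and for topological pseudoisotopy obstructions see \cite{GN}.

Cha \cite{Cha} found a criterion which needs no smooth structure. It consists of two algebraic finiteness conditions and a geometric one, namely that some neat disk has a geometric dual sphere in the boundary. The geometric condition excludes every closed manifold and every manifold with aspherical boundary. We show that it can be deleted for a large class of fundamental groups.

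\subsection{Main results}

In this paper $M$ is a compact connected oriented topological 4-manifold, possibly closed, with fundamental group $\pi$ and universal cover $\tM$. Homeomorphisms, homotopies and pseudoisotopies are rel $\partial M$. We write $\Hp(M)\subset\Hh(M)$ for the groups of homeomorphisms which are pseudoisotopic, respectively homotopic, to the identity.

Let $A$ be a free abelian subgroup of $\pi_0\Hp(M)$. Following \cite{Cha}, we call $A$ a \emph{common retract} if it is a retract of $\pi_0\Hh(M)$. We call it a \emph{common rational retract} if the inclusion $A\to A\otimes\Q$ extends to a homomorphism on $\pi_0\Hh(M)$. In either case $A$ injects into the abelianizations of both groups.

For infinite $\pi$, \cite[Theorem C]{Cha} gives a common $\Z^\infty$ retract when there is a neat disk with a geometric dual in $\partial M$, the image of Wall's self-intersection invariant $\mu_2$ spans a group of finite rank, and the Betti number $\beta_3(\tM)$ is finite. The condition on $\mu_2$ forces the equivariant intersection form $\lambda$ on $\pi_2(M)$ to vanish (Lemma~\ref{lem:mu}). We keep only the algebraic hypotheses, in the form
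\begin{equation}\tag{$*$}\label{star}
\pi\text{ is infinite},\qquad \lambda=0,\qquad \beta_3(\tM)<\infty .
\end{equation}

\subsubsection{Removing the dual sphere}

A group is \emph{non-elementary relatively hyperbolic} if it is not virtually cyclic and is hyperbolic relative to a finite, possibly empty, collection of proper subgroups, called peripheral subgroups.

\begin{thmA}\label{thm:A}
Suppose that $M$ satisfies \eqref{star}. Suppose that $\pi$ is infinite cyclic, or is non-elementary relatively hyperbolic with no nontrivial finite normal subgroup.
\begin{enumerate}
\item The groups $\pi_0\Hp(M)$ and $\pi_0\Hh(M)$ have a common rational retract $\Z^\infty$.
\item They have a common retract $\Z^\infty$ if $H^2(G;\Z G)$ is free abelian when $G$ is $\pi$ or a peripheral subgroup.
\end{enumerate}
\end{thmA}

The condition in (2) follows from semistability at infinity \cite{GM}. It therefore holds for all hyperbolic groups \cite{HR}, and whenever the peripheral subgroups are semistable \cite{HM}, for instance virtually nilpotent. Thus, for compact manifolds with nontrivial torsion-free hyperbolic fundamental group, the retract in Cha's theorem exists with no geometric hypothesis. Part (1) also covers every nontrivial free product other than $\Z_2*\Z_2$, whatever the factors are.

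\subsubsection{Algebraic duals}

For other groups, the disk may be singular and the dual may be an algebraic dual in the interior.

\begin{thmA}\label{thm:B}
Suppose that $M$ satisfies \eqref{star}. Let $D\colon(D^2,S^1)\to(\tM,\partial\tM)$ be a map and let $a\in H_2(\tM)=\pi_2(M)$ have intersection number $D\cdot a\ne0$. Assume one of the following.
\begin{enumerate}
\item $D\cdot\gamma a=0$ for all $\gamma\in\pi\sm1$.
\item $\pi$ is torsion-free and its nontrivial conjugacy classes are infinite.
\end{enumerate}
Then $\pi_0\Hp(M)$ and $\pi_0\Hh(M)$ have a common rational retract $\Z^\infty$. If $D\cdot a=\pm1$, they have a common retract $\Z^\infty$.
\end{thmA}

A geometric dual satisfies (1) with $D\cdot a=\pm1$. When $M$ is smooth, the generators in Theorems \ref{thm:A} and \ref{thm:B} are diffeomorphisms which are smoothly pseudoisotopic to the identity and commute up to smooth isotopy. The conclusions then hold for the smooth mapping class groups as well.

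\subsubsection{Closed and non-smoothable 4-manifolds}

\begin{corA}\label{cor:C}
Let $M$ be closed, with $\lambda=0$ and with one-ended torsion-free hyperbolic fundamental group. Then $\pi_0\Hp(M)$ and $\pi_0\Hh(M)$ have a common $\Z^\infty$ retract. This applies to the boundary of any orientable 5-dimensional thickening of a finite aspherical 2-complex with one-ended hyperbolic fundamental group.
\end{corA}

The non-smoothable examples of \cite[Section 6]{Cha} are obtained from slice disk exteriors by adding copies of $S^2\times D^2$, which supply the dual spheres. These summands are unnecessary.

\begin{corA}\label{cor:D}
If $M$ is a free slice disk exterior of a freely slice link, then $\pi_0\Hp(M)$ and $\pi_0\Hh(M)$ have a common $\Z^\infty$ direct factor.
\end{corA}

We do not know whether \eqref{star} alone gives a common $\Z^\infty$ retract. Finite fundamental groups and noncompact manifolds, both allowed in \cite{Cha}, are not treated here.

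\subsubsection{The invariants}

To prove Theorem~\ref{thm:A}, we choose a loxodromic element $t\in\pi$ and an equivariant height function on $\tM$. A homotopy of $M$ hardly changes heights far from the axis of $t$. This adapts the use of a compactified cyclic cover in \cite{BG25,Niu}, although our compactification need not be a manifold.

There are then two cases. If some sphere is detected by a locally finite 2-cycle of bounded height, we use that cycle as a disk with boundary at infinity and define Dax invariants for it. We count double points by means of the Thom class of the diagonal, as in \cite{Cha2}. If no sphere is detected in this way, then a combination of translates of the diagonal bounds a chain with good support, and we use a triple product of such chains. This is a topological variant of the equivariant theta invariants of Lescop \cite{Les} and Watanabe \cite{Wat}. In both cases the main task is to eliminate the dependence on the homotopy to the identity.

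\subsection{Organization of the paper}

Section~\ref{sec:dax} defines Dax numbers for singular disks, and Section~\ref{sec:real} constructs homeomorphisms realizing them. Theorem~\ref{thm:B} is proved in Section~\ref{sec:B}. Section~\ref{sec:height} constructs the height function. The two cases above occupy Sections \ref{sec:inf} and \ref{sec:triple}. Section~\ref{sec:end} deduces Theorem~\ref{thm:A} and the corollaries.

\section{Dax numbers of singular disks}\label{sec:dax}

\subsection{Preliminaries}

An infinite finitely generated group has infinitely many squares. Indeed, a finite set of squares would consist of torsion elements and would generate a finite normal subgroup, by Dicman's lemma, with elementary abelian quotient.

\begin{lemma}\label{lem:mu}
If $\pi$ is infinite and $\rk\mu_2<\infty$, then $\lambda=0$.
\end{lemma}

\begin{proof}
Suppose that $x\neq0$ is a value of $\lambda$, and put $y=x\bar x\ne0$. Each $\gamma y$ is a value of $\lambda$. Since $\lambda$ is the polarization of $\mu_2$, the classes of these elements in $\Z\pi/\langle1,g-g^{-1}\rangle$ involve only finitely many basis elements. Hence $\gamma y=-y\gamma^{-1}$ for almost all $\gamma$. If this equation holds for $\gamma$, it fails for $\gamma^2$. So $\pi$ has finitely many squares, a contradiction.
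\end{proof}

From now on we assume \eqref{star}. All our retracts come from the following observation.

\begin{lemma}\label{lem:retract}
Let $R=\Z$ or $\Q$. Let $f_1,f_2,\ldots\in\pi_0\Hp(M)$ commute, and let $\chi_n\colon\pi_0\Hh(M)\to R$ be homomorphisms with $\chi_n(f_n)=\pm1$. Suppose that each mapping class is killed by almost all $\chi_n$. Then there is a common rational retract $\Z^\infty$, which is a common retract if $R=\Z$.
\end{lemma}

\begin{proof}
Pass to a subsequence with $\chi_n(f_m)=0$ for $n>m$. Then $(\chi_n)$ sends the $f_m$ to a basis of $\bigoplus_n R$.
\end{proof}

Let $M^+$ be $M$ with an open external collar, and let $X\supset\tM$ be its universal cover. By \eqref{star}, any two 2-cycles in $X$ have intersection number zero. Also $X$ has finitely many ends, and $H_3(X)\cong H^1_c(X)$ is finitely generated and free. General position refers to a smooth structure on the complement of an interior point of $M^+$ \cite[Section 8.2]{FQ}.

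Put $I=[0,1]$. Given a homotopy from the identity to $f\in\Hh(M)$, we make it stationary near $\partial I$, extend it by the identity over the collar, and lift it to an equivariant homotopy $H_s\colon X\to X$ with $H_0=\mathrm{id}$. We call $H$ a \emph{homotopy for $f$}, and write $f$ for $H_1$. This lift is independent of $H$ if $\partial M\ne\emptyset$ or $\pi$ has trivial center.

For a compact set $C\subset X$, a homotopy in $X$ is \emph{$C$-bounded} if each nonconstant track lies in a $\pi$-translate of $C$. Homotopies for $f$ are bounded, and so are concatenations of bounded homotopies.

Unless stated otherwise, cochains are integral singular cochains modulo locally zero ones, so that they have closed supports. Juxtaposition denotes the cup product, and $\int$ denotes evaluation of a compactly supported cocycle on the fundamental class.

\subsection{Definition and additivity}

A \emph{disk} is a map $D\colon I^2\to X$, written $D^u(\theta)$, in which the \emph{leaves} $D^u$ are loops at a base point $y$ and $D^0$ is constant. Its boundary is $\partial D=D^1$. For $g\in\pi\sm1$ define
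\[
\Omega=\{(\theta,\theta',u)\in I^3\mid\theta\le\theta'\},\qquad
D_g(\theta,\theta',u)=\bigl(D^u(\theta),gD^u(\theta')\bigr)\in X^2 .
\]
We call $D$ \emph{$g$-generic} if $D_g(\Omega)$ misses the diagonal, and \emph{$g$-admissible} if $D_g(\partial\Omega)$ does. The face $\theta=\theta'$ always misses the diagonal. On each other face, one coordinate lies on $\partial D$ or $g\partial D$. A disk in general position is $g$-generic for all $g\neq1$, since $\dim\Omega=3$.

Let $G$ be a homotopy through $g$-admissible disks, which either has $g$-generic ends or is \emph{closed}, meaning that $G_0=G_1$. Its \emph{Dax number} $d_g(G)\in\Z$ is the value of the Thom class of the diagonal on the relative cycle $G_g\colon\Omega\times I\to X^2$. This is the double point count of \cite{Dax,Gab,KT}, in the homological form of \cite{Cha2}.

The number $d_g(G)$ is additive under concatenation and invariant under deformations through homotopies of the same kind. It vanishes if all $G_s$ are $g$-generic, and hence for almost all $g$. It is unchanged by composition with an orientation preserving equivariant homeomorphism.

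Let $H,H'$ be homotopies for $f,f'$, and let $D$ be $g$-generic. If all the disks $H'_{s'}H_sD$ are $g$-admissible, then deforming the diagonal of the $(s,s')$-square to two of its sides gives
\begin{equation}\label{eq:add}
d_g(H'HD)=d_g(H'D)+d_g(f'HD)=d_g(H'D)+d_g(HD).
\end{equation}

\subsection{The collision cochain}

Let $\Delta\subset X^2/\pi$ be the diagonal, and let $U$ be a Thom cocycle supported on $\Delta$. A homotopy $H$ for $f$ induces a map $\hH\colon(X^2/\pi)\times I\to X^2/\pi$.

\begin{lemma}\label{lem:eta}
There is a 3-cochain $\eta$ with compact support in $(X^2/\pi)\times(0,1)$ such that $U'=\hH^*U-\delta\eta$ is a Thom cocycle supported on $\Delta\times I$.
\end{lemma}

\begin{proof}
Outside a compact subset of $(X^2/\pi)\times(0,1)$, the cocycle $\hH^*U$ is already a Thom cocycle supported on $\Delta\times I$. Extend it from there to such a cocycle $U'$ on the whole space. Then $\hH^*U-U'$ has compact support in $\hH^{-1}(\Delta)$. The homotopy equivalence $\hH$ sends its Poincar\'e dual to a 5-dimensional class carried by every neighborhood of $\Delta$. Some neighborhood deforms into the 4-manifold $\Delta$, so this class is zero.
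\end{proof}

Let $\eta^g$ be the pullback of $\eta$ to $X\times I$ under $x\mapsto(x,gx)$. For $g\ne1$ it is a cocycle, because $H$ is equivariant. Suppose that $D$ is $g$-generic, and that $D_g$ maps every face other than $\theta=\theta'$ outside the projection of the support of $\eta$. If $HD$ is $g$-admissible, Stokes' theorem gives
\begin{equation}\label{eq:stokes}
d_g(HD)=\pm\langle\eta^g,D\times I\rangle ,
\end{equation}
with a universal sign.

\section{Realization of Dax numbers}\label{sec:real}

We need a version of the half-unknotted barbell maps of \cite{BG19} in which one cuff is only immersed. We obtain it by surgery on a loop of circles, as in \cite{Gay,Kos}.

\begin{proposition}\label{prop:real}
There are homeomorphisms $f_{a,g}\in\Hp(M)$, indexed by generic immersed spheres $a$ in $\tM$ and elements $g\in\pi\sm1$, which commute up to isotopy and have the following property. For each $(a,g)$ there are a compact set $C\subset\tM$ and a neighborhood $V\subset M$ of a finite graph such that every disk $D$ in general position whose projection avoids $V$ is joined to $f_{a,g}D$ by a $C$-bounded homotopy $G$, admissible for all $k\in\pi\sm1$, with
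\begin{equation}\label{eq:real}
\sum_{k\ne1}d_k(G)\,k=\pm\sum_{\gamma\in\pi}(D\cdot\gamma a)\,\gamma(g+g^{-1})\gamma^{-1}.
\end{equation}
The sign is independent of $D$. The graphs can be chosen in general position, and the neighborhoods $V$ as thin as prescribed in advance.
\end{proposition}

\begin{proof}
\emph{Construction.} We work in the smooth part of $M$. Let $B$ be a 3-ball inside a small 4-ball, and put $\Sigma=\partial B$. Surgery on $\Sigma$ gives $M'=M\#(S^1\times S^3)$, with a framed dual circle $L$, and $M'\sm L\cong M\sm\Sigma$. The equivariant intersection form of $M'$ vanishes.

Choose a whisker which starts on $L$, runs around $g$, crosses $B$ once, and then runs to $a$. Thus its lift starting at a lift $B$ of the ball crosses $gB$ and ends on $ga$. Push a short subarc of $L$ along the whisker, swing it around the sphere, and retract it. By general position this is a loop $L_s$ of embedded circles. We use subarcs of one fixed arc of $L$ for all $(a,g)$. Let $V$ be the union of the 4-ball and a thin neighborhood of the whisker.

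Since $\lambda=0$, the class $w_2$ vanishes on spheres, so the loop of arcs lifts to a loop of framed arcs. The lift is unique up to homotopy because $\pi_2SO(3)=0$. Extend it to an ambient isotopy $\Psi_s$ of $M'$, with $\Psi_1$ the identity near $L$. Define $f_{a,g}$ by extending $\Psi_1|_{M'\sm L}$ over $\Sigma$ by the identity.

Write $M\times I$ as the union of a collar, a 1-handle, the product $M'\times I$, and a canceling 2-handle attached along $L$. The map which is $\Psi$ on $M'\times I$ and the identity elsewhere is a pseudoisotopy to $f_{a,g}$.

\emph{Commutativity.} Perform two such loops independently on disjoint subarcs. This contracts their commutator through immersed arcs. The double points are the intersections of the two swept spheres, so their Dax count is the equivariant intersection number of these spheres with the coefficient of $1$ deleted. This is zero. By the Dax isomorphism \cite[Theorem 0.3]{Gab}, a loop of embedded arcs which has a null-homotopy with zero Dax count is null-homotopic through embeddings. Hence the homeomorphisms commute up to isotopy.

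\emph{The image of a disk.} Project $D$ to $M'$. The circle $L_s$ crosses it finitely many times, on distinct leaves, once for each intersection of $D$ with a translate of $a$. Let $D_s$ be the family of disks disjoint from $L_s$ obtained by letting the circle drag a finger at each crossing. Such a finger is a thin tube along an arc $\tau_s$, capped by a meridian sphere of $L_s$. The arc follows the trajectory of the point of the circle which hit $D$.

In a generic one-parameter family, arcs in a 4-manifold do not meet. We may therefore keep $\tau_s$ embedded, with interior disjoint from $L_s$ and from the leaf on which it starts. Every altered leaf lies close to the union of that leaf and $\tau_s$. Hence $D_s$ is $k$-generic for all $k\ne1$, in the $\pi$-cover of $M'$. It follows that $\Psi_1\Psi_s^{-1}D_s$ is a homotopy through generic disks, in the complement of $L$, from $f_{a,g}D$ to $D_1$.

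In $X$, an intersection of $D$ with $\gamma ga$ has thus produced a tube from $D$ to a parallel copy of $\gamma\Sigma$. Its core $\tau$ has intersection number $\pm1$ with $\gamma gB$, and $0$ with every other lift of $B$ except possibly $\gamma B$.

\emph{The count.} We remove the tubes one at a time, as in Gabai's computation for self-referential disks \cite[Theorem 4.9]{Gab}. The union of the relevant leaf, $\tau$ and $\gamma\Sigma$ is disjoint from its nontrivial translates. After a homotopy through generic disks, the altered leaves therefore follow one fixed leaf, with a detour which runs out along $\tau$, sweeps over the sphere, and returns along $\tau$. Contract the sphere across $\gamma B$, and then retract $\tau$.

The only collisions are between the ball and translates of the outgoing and returning strands. They contribute $\pm(\tau\cdot k\gamma B+\tau\cdot k^{-1}\gamma B)$ to $d_k$. The total is $\pm\gamma(g+g^{-1})\gamma^{-1}$, with sign determined by that of the intersection point. Replacing $\gamma g$ by $\gamma$ and summing gives \eqref{eq:real}. The sizes of all tracks are bounded independently of $D$.
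\end{proof}

\section{Disks with algebraic duals}\label{sec:B}

Let $D$ be a disk in general position whose boundary lies in the open collar $X\sm\tM$. Consider homotopies of $D$ which are $C$-bounded for some $C\subset\tM$. They are admissible for every $g\ne1$. They include $HD$ and the homotopies of Proposition~\ref{prop:real}.

\begin{lemma}\label{lem:closed0}
There is a finite set $E\subset\pi$ containing $1$ such that $d_g(G)=0$ for all closed homotopies $G$ of this kind and all $g\notin E$. If $H_3(\tM)=0$, we may take $E=\{1\}$.
\end{lemma}

\begin{proof}
The Thom class vanishes on $H_4(X^2;\Q)=H_2(X;\Q)^{\otimes2}$. So it is the coboundary of a rational class of degree 3 on the complement of the diagonal, and $d_g(G)$ is the value of that class on $G_g(\partial\Omega\times S^1)$. The faces $u=0,1$ are stationary. The moving part of $G$ sweeps out a 3-cycle $z$ in $\tM$. The other three faces contribute the images of $z$ under the maps $x\mapsto(x,gx)$, $(x,gy)$ and $(y,gx)$, which send $\tM$ into the complement of the diagonal.

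Thus $(d_g(G))_{g\ne1}$ is a linear function of $[z]\in H_3(\tM;\Q)$. These vectors have finite support and span a finite-dimensional space, so their supports lie in one finite set.
\end{proof}

By Lemma~\ref{lem:closed0} and \eqref{eq:add}, $\chi_g(f)=d_g(HD)$ is independent of $H$ and additive in $f$ for $g\notin E$. It vanishes when $H$ is an isotopy. We obtain homomorphisms $\chi_g\colon\pi_0\Hh(M)\to\Z$, almost all of which kill any given class.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Extend the given disk into the collar and put it in general position. Construct the $f_{a,g}$ in general position with respect to it, with $V$ disjoint from its projection. It suffices to find infinitely many $g\notin E$ with $\chi_g(f_{a,g})=\pm D\cdot a$. We can then divide by $D\cdot a$ and apply Lemma~\ref{lem:retract}.

In case (1), any $g\notin E$ with $g^2\ne1$ works, by \eqref{eq:real}. In case (2), only finitely many $\gamma\ne1$ have $D\cdot\gamma a\ne0$. If $\gamma g^{\pm1}\gamma^{-1}=g$, then $g$ centralizes $\gamma^2\ne1$. These centralizers have infinite index, and a group is not covered by finitely many cosets of subgroups of infinite index \cite{Neu}. So infinitely many $g$ lie outside $E$ and outside these centralizers, and each of them works.
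\end{proof}

\section{Height functions on the universal cover}\label{sec:height}

In Sections \ref{sec:height}--\ref{sec:triple}, $\pi$ is as in Theorem~\ref{thm:A}.

\subsection{A compactification}

We first arrange that the peripheral subgroups are finitely presented and one-ended.
\begin{itemize}
\item If $\pi$ has more than one end, we use the one-ended vertex groups of a Dunwoody decomposition \cite{Dun}. The Bowditch boundary $\partial\pi$ is then the space of ends.
\item If $\pi$ is one-ended, the given peripheral subgroups are finitely presented \cite{DG}. We replace each by the one-ended vertex groups of its Dunwoody decomposition, which preserves relative hyperbolicity \cite[Corollary 1.14]{DS}. The boundary $\partial\pi$ is connected \cite[Proposition 10.1]{Bow}, and hence locally connected \cite{DH}.
\end{itemize}
Under the hypothesis of Theorem~\ref{thm:A}(2), $H^2(P;\Z P)$ is free abelian for each new peripheral subgroup $P$. Indeed, by the Mayer--Vietoris sequence it is a summand of $H^2(G;\Z G)$, where $G$ is the group that was decomposed.

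Since $\pi$ has no nontrivial finite normal subgroup, some loxodromic element $t$ generates its own maximal elementary subgroup \cite[Section 6.2]{DGO}. That is,
\begin{equation}\label{eq:mal}
\gamma t^m\gamma^{-1}=t^n\text{ with }m\ne0\quad\Longrightarrow\quad\gamma\in\langle t\rangle .
\end{equation}
Its fixed points $t^\pm\in\partial\pi$ are not parabolic. If $\pi=\Z$, we let $t$ be a generator.

Let $Y$ be the universal cover of $M$ with a closed external collar, so that $X$ is the interior of $Y$. Put
\[
\overline Y=Y\cup\partial\pi,\qquad \fB=\overline Y\sm X=\partial Y\cup\partial\pi .
\]
The space $\overline Y$ is compact and metrizable, and $\pi$ acts on it as a convergence group. The word \emph{small} refers to a fixed metric on $\overline Y$.

Map the Cayley 2-complex of each peripheral subgroup equivariantly to $X$, and call the translates \emph{peripheral complexes}. Each accumulates only at its parabolic point. The translates of a compact subset of $Y$ form a null family, which means that their diameters tend to zero. The same holds for bounded neighborhoods of the peripheral complexes.

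\begin{lemma}\label{lem:fill}
\leavevmode
\begin{enumerate}
\item Every neighborhood $O$ of $\{t^\pm\}$ contains a neighborhood $O'$ such that $X\sm O$ lies in one path component of $X\sm O'$, and loops in $X\sm O$ contract in $X\sm O'$.
\item Every neighborhood $O$ of $\xi\in\fB$ contains a neighborhood $O'$ such that $O'\cap X$ lies in one path component of $O\cap X$. Moreover, each loop in $O'\cap X$ is homologous in $O\cap X$ to zero or, if $\xi$ is parabolic, to a cycle of the peripheral complex at $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (2) is clear for $\xi\in\partial Y$. In the other cases, homotopies with tracks in translates of a compact subset of $Y$ reduce the problem to vertices and edge loops of a Cayley graph. We use the cusped space \cite{GrM}, which is a proper hyperbolic graph with boundary $\partial\pi$.

Join two given vertices by a geodesic in the cusped space. Cone off a given loop by geodesics from one of its vertices; by thinness this gives a triangulated disk whose simplices have vertex sets of uniformly bounded diameter. By the Gromov product description of the topology, all the vertices obtained avoid a fixed neighborhood of $\{t^\pm\}$ in case (1), and lie close to $\xi$ in case (2).

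Replace each vertex in a horoball by the group element beneath it. Now the vertex set of a simplex either has bounded diameter in $\pi$, or comes from a single horoball and lies in its coset. Realize simplices of the first kind by bounded simplices in $X$. Realize the others in a bounded neighborhood of the corresponding peripheral complex, using its simple connectivity.

By the null family properties, everything stays in the required region, except possibly the simplices of the second kind belonging to the peripheral complex at $\xi$ in case (2). Discard these. The rest of the disk gives the required homology. The gaps in the path have endpoints near $\xi$ in that complex, and they can be closed near $\xi$ because the complex is one-ended.
\end{proof}

\begin{lemma}\label{lem:lc}
The compact space $\fB$ is locally connected.
\end{lemma}

\begin{proof}
Since $X$ has finitely many ends, $\fB$ has finitely many components. In particular no component of $\partial Y$ is compact. We must join each $\xi\in\partial\pi$ to nearby points by small connected subsets of $\fB$.

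Suppose that $\partial\pi$ is the space of ends. Then $\xi$ has small compact neighborhoods in $\fB$ whose frontiers are compact subsets of $\partial Y$. A component of such a neighborhood which misses the frontier is a component of $\fB$. Add finitely many small closed balls of $\partial Y$ covering the frontier. The result has finitely many components, so the component containing $\xi$ is a neighborhood of $\xi$.

Suppose that $\pi$ is one-ended. Since $\partial\pi$ is locally connected, it suffices to consider points $y_n\in\partial Y$ converging to $\xi$, and to join a subsequence to $\partial\pi$ by connected sets with diameters tending to zero. We may assume that $y_n=\gamma_ny$, with $y$ in a component $Y_0$ of $\partial Y$. The stabilizer of $Y_0$ is infinite, so it either contains a loxodromic element or is conjugate into a peripheral subgroup.

In the first case, rays in $Y_0$ join $y$ to two different points of $\partial\pi$. By the convergence property, the $\gamma_n$-images of one of these closed rays shrink to a point along a subsequence.

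In the second case, $Y_0$ is within bounded distance of a peripheral complex $\mathcal K$. If the $\gamma_n\mathcal K$ are distinct, the closures of the $\gamma_nY_0$ shrink to $\xi$. If they coincide, then $\xi$ is their parabolic point. For compact $K\subset\partial Y$ and large $n$, the component of $\partial Y\sm K$ containing $y_n$ is unbounded. It accumulates at $\xi$, and it is small when $K$ is large.
\end{proof}

\subsection{Slabs}

The element $t$ acts freely, properly and cocompactly on $\overline Y\sm\{t^\pm\}$. Choose a continuous function $\ell\colon\overline Y\sm\{t^\pm\}\to\R$ with $\ell(tx)=\ell(x)+1$, and call it the \emph{height}. For a bounded interval $J$, the set $X_J=X\cap\ell^{-1}(J)$ is a \emph{slab}.

\begin{proposition}
The height function has the following properties.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item If $C\subset X$ is compact and $\epsilon>0$, then $\ell(\gamma C)$ has diameter less than $\epsilon$ for all $\gamma$ outside finitely many cosets $\langle t\rangle\gamma$.
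\item Each slab lies in one path component of a larger slab, in which all its loops contract.
\item There are a bounded interval $J$, an integer $m\ge1$, and a finite cover of $X_{[0,1]}$ by sets $Z$ with the following property. For every compact $K\subset X$, the part of $Z\cup t^mZ$ outside some compact set lies in one path component of $X_J\sm K$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (H1), choose coset representatives for which $\gamma C$ meets $\ell^{-1}[0,1]$, and use the null family property and uniform continuity. Property (H2) is Lemma~\ref{lem:fill}(1).

By Lemma~\ref{lem:lc}, the components of $\fB\sm\{t^\pm\}$ are open, and finitely many of them meet $\ell^{-1}[0,1]$. A component with trivial stabilizer in $\langle t\rangle$ would be compact, and its translates would be infinitely many components of $\fB$. So some power $t^m$ preserves every component.

Cover $\ell^{-1}[0,1]$ by finitely many closed sets, each meeting at most one component, and let the sets $Z$ be their intersections with $X$. The accumulation set of $Z\cup t^mZ$ in $\fB$ lies in a continuum in $\fB\sm\{t^\pm\}$. Covering this continuum by neighborhoods as in Lemma~\ref{lem:fill}(2) gives (H3).
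\end{proof}

A \emph{slab functional} is a homomorphism $\phi\colon H_2(X)\to\Q$ which vanishes on all cycles in the complement of some slab. By Poincar\'e duality, $\phi$ is given by intersection with a rational locally finite 2-cycle contained in a slab.

\begin{lemma}\label{lem:int}
Suppose that $H^2(P;\Z P)$ is free abelian for each peripheral subgroup $P$. If there is a nonzero slab functional, then there is a nonzero one with values in $\Z$.
\end{lemma}

\begin{proof}
A 2-cycle $b$ has a linking class $\mathrm{lk}_b\in H^1(X\sm b)$, defined by $\mathrm{lk}_b(\partial D)=D\cdot b$. Its germ at infinity depends only on $[b]$. Restricting this germ to a peripheral complex $\mathcal K$ gives a homomorphism
\[
H_2(X)\longrightarrow\varinjlim_K H^1(\mathcal K\sm K)\cong H^2(P;\Z P),
\]
where $K$ ranges over compact sets. It kills all cycles outside a slab containing $\mathcal K$. If it is nonzero, a suitable homomorphism from its target to $\Z$ finishes the proof.

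Suppose that all these homomorphisms vanish. By Lemma~\ref{lem:fill}(2) and compactness, each $\mathrm{lk}_b$ then vanishes on all sufficiently small loops near $\fB$. By the same lemma, a loop $\sigma$ in $\fB$ can be uniformly approximated by loops in $X$, and two close approximations differ by a sum of small loops. So $b\mapsto\mathrm{lk}_b(\sigma)\in\Z$ is a well-defined homomorphism. By (H2), it is a slab functional if $\sigma$ misses $t^\pm$.

By hypothesis, some locally finite cycle in a slab has nonzero intersection with some $b$. The boundaries of its truncations contain loops in that slab, arbitrarily close to $\fB$, on which $\mathrm{lk}_b\neq0$. Since $\fB$ is locally path connected, such loops closely approximate loops $\sigma$ in $\fB\sm\{t^\pm\}$. Hence $\mathrm{lk}_b(\sigma)\ne0$ for some $\sigma$.
\end{proof}

\subsection{The cyclic cover}\label{sub:cyc}

Put $N=X/\langle t\rangle$ and $W=X^2/\langle t\rangle$. Since $H_2(N)=H_2(X)/(t-1)$, the intersection form of $N$ vanishes. Define
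\[
h\colon W\to\R,\quad h(x,y)=\ell(y)-\ell(x),\qquad\quad \Delta_n=\{(x,t^nx)\}\subset W .
\]
Each $\Delta_n$ is a copy of $N$. For a cochain or subset $v$ of $W$, let $v_n$ be its translate under $(x,y)\mapsto(x,t^ny)$. We lift $U$, $U'$, $\eta$ and $\hH$ to $W$ without changing notation. Supports in $W\times I$ are described by their projections to $W$.

Call a closed subset of $W$ \emph{proper} if both its projections to $N$ are proper maps. By (H1), the support of $\eta$ is proper, and $h$ tends to zero at infinity on it. So for $p\ne0$ the restriction of $\eta$ to $\Delta_p\times I$ defines a class
\[
r_p\in H^3_c(N\times(0,1))\cong H_2(N),
\]
and $r_p=0$ for large $p$.

If $N$ is compact, then $M$ is closed, $\pi=\Z$ and $\lambda=0$, so $M\cong S^1\times S^3$ by \cite[Section 10.7]{FQ}. Otherwise $N$ is smoothable by \cite[Section 8.2]{FQ}. In either case we fix a triangulation of $N$ whose lifted simplices have height variation at most 1, and give $W$ the product cell structure.

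By \eqref{eq:mal}, $S^1\times S^3$ is also the only case in which the lift of $f$ to $X$ can depend on $H$. That manifold has no nonzero slab functional, and the action of $f$ on $W$ is still well defined.

\section{Disks with boundary at infinity}\label{sec:inf}

The goal of this section is the following result.

\begin{proposition}\label{prop:inf}
Suppose that there is a nonzero slab functional with values in $R=\Z$ or $\Q$. Then there are a sphere $a$ and homomorphisms $\rho_p\colon\pi_0\Hh(M)\to R$, defined for all large $p$, with $\rho_p(f_{a,t^p})=\pm1$. Each mapping class is killed by almost all $\rho_p$.
\end{proposition}

\subsection{Closed homotopies}

We need a replacement for Lemma~\ref{lem:closed0} in which the boundary of the disk moves.

\begin{lemma}\label{lem:second}
There is $c>1$ such that $U_{-1}-2U+U_1$ vanishes in $H^4(W,\{|h|>c\})$.
\end{lemma}

\begin{proof}
By (H2), there is a $t$-equivariant operator $\Gamma$ on simplicial 0-chains and 1-chains of $X$ which changes heights by a bounded amount and satisfies $\partial\Gamma+\Gamma\partial=t-1$. Extend it by zero, and put $e=t-1-\partial\Gamma-\Gamma\partial$. This chain map vanishes in degrees 0 and 1, so it takes 2-chains to cycles.

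Represent $U$ by a cellular cocycle which vanishes on products of disjoint simplices. Then $U\circ(e\otimes e)=0$, since $\lambda=0$. Consequently $U\circ((t-1)\otimes(t-1))=2U-U_1-U_{-1}$ is the coboundary of a cochain on whose support $h$ is bounded.
\end{proof}

In the next lemma it is essential that $p_0$ does not depend on $C$.

\begin{lemma}\label{lem:closed}
For each bounded interval $J$ there is $p_0$ such that, for every compact $C\subset X$, the following holds for all sufficiently large compact $K\subset N$. Let $G$ be a $C$-bounded homotopy of disks with $G_0\subset X_J$, such that $\partial G_0$ projects outside $K$. Then $G$ is $t^p$-admissible for $p\ge p_0$. If $G$ is closed, then $d_{t^p}(G)=0$ for $p\ge p_0$.
\end{lemma}

\begin{proof}
By (H1), there is a $t$-invariant cocompact set $K_0\subset X$ containing every translate of $C$ whose height variation is at least 1. By (H3), there is a bounded interval $J'$, depending only on $J$, such that the following hold when $K$ is large.
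\begin{itemize}
\item The image of $G$ lies in $K_0\cup X_{J'}$.
\item Every $\partial G_s$ lies in $X_{J'}\sm K_0$.
\item The base point $y_0$ of $G_0$ is joined to $t^my_0$ in $X_{J'}\sm K_0$.
\end{itemize}
The first two properties give $t^p$-admissibility for $p>|J'|$.

Let $G$ be closed, with base points $y_s$, and let $p>|J'|+c+1$. Consider the chain $G_{t^p}(\Omega\times S^1)$. Its faces $\theta=\theta'$, $u=0$ and $u=1$ lie in $\{h>c\}$. The face $\theta'=1$ consists of the pairs $(G_s(z),t^py_s)$ with $z\in I^2$.

Let $\zeta_s$ be the path which runs back along the track of the base point from $y_s$ to $y_0$, and then through $t^my_0,t^{2m}y_0,\ldots$ to a point much higher than the image of $G$. It avoids $K_0$ and never drops below $J'$. Attach to this face the 4-chain
\[
(z,s,r)\longmapsto\bigl(G_s(z),\,t^p\zeta_s(r)\bigr),\qquad (z,s,r)\in I^2\times I\times I .
\]
It misses $\Delta_{-1}\cup\Delta_0\cup\Delta_1$, because the second coordinate and its translates by $t^{\pm1}$ avoid $K_0\cup X_{J'}$. Its face $r=1$ lies in $\{h>c\}$. So do its faces $s=0,1$ and $z\in\partial I^2$, on which the first coordinate lies in $X_{J'}$. Treat the face $\theta=0$ in the same way, moving the base point downward.

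We obtain a cycle relative to $\{h>c\}$ whose intersection number with $\Delta_n$ is $d_{t^{p-n}}(G)$ for $n=-1,0,1$. By Lemma~\ref{lem:second},
\[
d_{t^{p+1}}(G)-2d_{t^p}(G)+d_{t^{p-1}}(G)=0 .
\]
Since $d_{t^p}(G)=0$ for all sufficiently large $p$, downward induction finishes the proof.
\end{proof}

\subsection{The homomorphisms}

\begin{proof}[Proof of Proposition~\ref{prop:inf}]
Let $\phi$ be the given functional. For each $b$, almost all the numbers $\phi(t^nb)$ vanish. If $\sum_n\phi(t^nb)=0$ for all $b$, replace $\phi$ by
\[
b\longmapsto\sum_{n\ge0}\phi(t^nb)=-\sum_{n<0}\phi(t^nb).
\]
This is again a nonzero slab functional. The replacement divides each Laurent polynomial $\sum\phi(t^nb)z^{-n}$ by $1-z$, so it can be made only finitely often. We may thus assume that $\alpha(b)=\sum_n\phi(t^nb)$ is a nonzero homomorphism on $H_2(N)$. After rescaling, $\alpha$ takes values in $R$ and $\alpha(a)=1$ for some sphere $a$.

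Let $F$ be a locally finite cycle in a slab which represents $\phi$. Given a compact set $K\subset N$, choose a finite part $F'$ of $F$ such that $F-F'$ and $\partial F'$ project outside $K$. For some $n>0$, the cycle $n\partial F'$ is a sum of loops. By (H2) these bound disks $D_i$ in a slab $X_J$ which is independent of $K$. The cycle $nF'-\sum D_i$ pairs trivially with $H_2(N)$. Hence, with intersections computed in $N$,
\begin{equation}\label{eq:disks}
\sum_iD_i\cdot b=n\,\alpha(b)\qquad\text{for all 2-cycles $b$ in $K$.}
\end{equation}
By (H1), we can choose the neighborhoods $V$ in Proposition~\ref{prop:real} so thin that pushing a disk off $V$ changes heights by less than 1. After enlarging $J$ once, we may therefore take the $D_i$ in general position and disjoint from any given $V$. Let $p_0>|J|+1$ be as in Lemma~\ref{lem:closed} for this $J$.

For $p\ge p_0$, put $\rho_p(f)=\alpha(r_p)\in R$. If $K$ is large, then $|h|<1$ at all points of the support of $\eta$ with a coordinate outside $K$. So \eqref{eq:stokes} applies to the $D_i$, and with \eqref{eq:disks} it gives
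\begin{equation}\label{eq:rho}
n\,\rho_p(f)=\pm\sum_id_{t^p}(HD_i).
\end{equation}
One $K$ serves for any finite collection of choices. Thus \eqref{eq:rho} shows that $\rho_p(f)$ is independent of $\eta$, and Lemma~\ref{lem:closed} shows that it is independent of $H$. It is additive by \eqref{eq:add}, and it vanishes if $H$ is an isotopy. For fixed $f$ it vanishes for large $p$, because $r_p$ does.

For $f=f_{a,t^p}$, Lemma~\ref{lem:closed} allows us to replace $HD_i$ in \eqref{eq:rho} by the homotopy of Proposition~\ref{prop:real}. By \eqref{eq:mal}, the coefficient of $t^p$ in \eqref{eq:real} is $\pm\sum_kD_i\cdot t^ka$. Summing over $i$ and using \eqref{eq:disks} gives $\rho_p(f_{a,t^p})=\pm\alpha(a)=\pm1$.
\end{proof}

\section{A triple product}\label{sec:triple}

In this section we assume that every slab functional is zero, and prove the following.

\begin{proposition}\label{prop:triple}
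For all large $k$ there are homeomorphisms $f_k\in\Hp(M)$ with disjoint supports, and homomorphisms $\chi_k\colon\pi_0\Hh(M)\to\Z$ with $\chi_k(f_k)=1$. Each mapping class is killed by almost all $\chi_k$.
\end{proposition}

\subsection{A primitive for the diagonal}

An integer Laurent polynomial is \emph{primitive} if its coefficients have no common factor. By Gauss's lemma, a product of primitive polynomials is primitive.

\begin{lemma}\label{lem:poly}
There is a primitive polynomial $Q_0(t)$ such that, for each slab $X_J$, the group $Q_0(t)H_*(X_J)$ maps to zero in the homology of some larger slab.
\end{lemma}

\begin{proof}
For a compact interval $J$, possibly a point, write
\[
H_k(X|J)=H_k(X,X\sm X_J)\cong H^{4-k}_c(X_J),
\]
where the last group is sheaf cohomology. Let $J'\supset J$ be large. By (H2), a class in $H^1_c(X_{J'})$, with any coefficients, restricts on an intermediate slab to the coboundary of a function which is locally constant near infinity. This has two consequences.

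\begin{enumerate}[label=(\alph*)]
\item The map $H_3(X|J')\to H_3(X|J)$ has finitely generated image. Indeed, by (H3) the function is constant near infinity on each member of a fixed finite cover of $X_J$.
\item The map $H_2(X|J')\to H_2(X|J)$ kills torsion. Indeed, a torsion class is the Bockstein of a class in $H^1_c(X_{J'};\Z_n)$, and locally constant functions to $\Z_n$ lift to $\Z$.
\end{enumerate}
By assumption $H_2(X)\to H_2(X|J')$ has torsion image. So by (b), $H_2(X)\to H_2(X|J)$ is zero for every $J$.

Fix $J$. Choose integers $m_-<m_+$ so far on either side of $J$ that the intervals given by (a) for the points $m_\pm$ miss $J$. For a 2-cycle $b$ in $X_J$, there is a 3-chain $w$ such that $\partial w-b$ lies outside a slab containing all three intervals. The class of $w$ in $H_3(X|m_-)\oplus H_3(X|m_+)$ lies in the finitely generated subgroup given by (a). One component of its boundary is $[b]\in H_2(X_{(m_-,m_+)})$. Thus $H_2(X_J)$ has finitely generated image in a larger slab. By periodicity, the rank of this image is bounded independently of $J$, so $H_2(X)$ has finite rank.

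The map $H^2_c(X)\to H^2(X)$ is zero because $\lambda=0$. Hence $H_2(X)\cong\varinjlim_KH^1(X\sm K)$, which is torsion-free.

By (H2), a point far above or below $X_J$ can be joined to infinity without meeting $X_J$. So a 4-chain with boundary in $X_J$ has multiplicity zero outside a fixed larger slab $X_{J'}$. Therefore the image of $H_3(X_J)$ in $H_3(X_{J'})$ injects into $H_3(X)$, and is finitely generated.

Choose a primitive multiple $Q_0$ of $t-1$ which annihilates the torsion-free finite rank groups $H_2(X)$ and $H_3(X)$. The assertion in degrees 2 and 3 follows from the finite generation just proved. In degrees 0 and 1 it follows from (H2), and open subsets of $X$ have no homology in higher degrees.
\end{proof}

\begin{lemma}
There are a primitive Laurent polynomial $Q=\sum q_nt^n$ and a 3-cochain $\omega$ on $W$ with $\delta\omega=\sum q_nU_n$, such that the support of $\omega$ is proper and $h$ is bounded on it.
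\end{lemma}

\begin{proof}
The simplicial chain complex of $X$ has a $\Z[t^{\pm1}]$-basis in one slab. Apply Lemma~\ref{lem:poly} degree by degree, multiplying by $Q_0$ in each of the degrees $0,\dots,3$. This gives an equivariant operator $\Gamma$ which changes heights by a bounded amount and satisfies $\partial\Gamma+\Gamma\partial=Q_0(t)^4$.

Let $\mathcal C_0$ be the complex of cellular cochains $v$ on $W$ such that $h$ is bounded on the support of $v$. Let $\mathcal C_1\subset\mathcal C_0$ consist of those $v$ such that, for each simplex $\sigma$, only finitely many $\tau$ have $v(\sigma\times\tau)\ne0$. Define $\mathcal C_2$ by exchanging the factors. Enumerate the simplices of $N$, and split a cochain according to whether $\sigma$ or $\tau$ comes first. This shows that $\mathcal C_0=\mathcal C_1+\mathcal C_2$.

Let $t$ act by $v\mapsto v_1$. Precomposition with $\Gamma\otimes1$ shows that $Q_0(t)^4$ annihilates $H^*(\mathcal C_0)$ and $H^*(\mathcal C_1)$. Similarly $Q_0(t^{-1})^4$ annihilates $H^*(\mathcal C_2)$. By the Mayer--Vietoris sequence, $Q=Q_0(t)^8Q_0(t^{-1})^4$ annihilates $H^*(\mathcal C_1\cap\mathcal C_2)$. The cellular representative of $U$ lies in $\mathcal C_1\cap\mathcal C_2$. Hence $\sum q_nU_n$ vanishes in cohomology with support in some proper set on which $h$ is bounded.
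\end{proof}

\subsection{Definition and additivity}

Fix an integer $c$ with $|h|<c$ on the support of $\omega$. Then $q_n=0$ for $|n|\ge c$. We consider cochains defined off $\bigcup_{|n|<c}\Delta_n$, possibly depending on parameters. Call such a cochain
\begin{itemize}
\item \emph{clean} if it vanishes near $\Delta_n$ for all $|n|\ge c$;
\item \emph{narrow} if the closure of its support in $W$ is proper, and $\limsup|h|\le c$ at infinity on it.
\end{itemize}
By (H1), pullback by $f\in\Hh(M)$ preserves both properties. In particular $f^*\omega$ is clean and narrow.

A \emph{transition} for $f$ is a 3-cocycle $\hw$ on $(W\sm\bigcup_{|n|<c}\Delta_n)\times I$ which equals $\omega$ near $s=0$ and $f^*\omega$ near $s=1$. Lemma~\ref{lem:eta} provides the narrow transition
\begin{equation}\label{eq:trans}
\hw=\hH^*\omega-\sum q_n\eta_n .
\end{equation}
For $|m|\ge c$, its class in $H^3(\Delta_m\times(I,\partial I))\cong H^2(N)$ is the image of $-\sum q_nr_{m-n}$. This is zero, because $N$ has zero intersection form and $H_1(N)=\Z$. So \eqref{eq:trans} is cohomologous, relative to the ends, to a clean transition.

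Let $W^\circ=W\sm\bigcup_n\Delta_n$. For integers $i,j$ with $i>2c$ and $j-i>2c$, and for a clean transition $\hw$, define
\[
\Theta_{i,j}(f)=\int_{W^\circ\times I}\omega\;\hw_i\;f^*\omega_j\ \in\Z .
\]
We will repeatedly use the following fact. A product of three cochains, translated by $0,i,j$, has compact support in $W^\circ$ if two of the factors are clean and two are narrow. Indeed, the clean factors have disjoint supports near every $\Delta_n$, and the narrow ones have disjoint supports near infinity. The integrand above also vanishes near $s=0,1$, since $\omega,\omega_i,\omega_j$ have disjoint supports. So the integral is defined. It is unchanged if we add to $\hw$ a coboundary relative to the ends.

\begin{lemma}\label{lem:theta}
Each $\Theta_{i,j}$ is a well-defined homomorphism $\pi_0\Hh(M)\to\Z$. For fixed $f$, it vanishes when $j$ is large. If the transition \eqref{eq:trans} has the property that $\hw(s_1)\hw_i(s_2)$ vanishes near every $\Delta_n$, then
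\begin{equation}\label{eq:cube}
\Theta_{i,j}(f)=\int_{W^\circ\times I}\hw\;\hw_i\;\hw_j .
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi$ be the difference of two clean transitions, and let $\hw$ be a narrow one. The cocycle $\omega\,\xi_i(s)\,\hw_j(s')$ on $W^\circ\times I^2$ has compact support and vanishes on the three sides $s=0$, $s=1$, $s'=0$. Its integral over the side $s'=1$ is therefore zero. This proves independence of the transition.

For additivity, let $f,f'\in\Hh(M)$. Define $\hw$ over $[0,2]$ by taking a clean transition for $f$, followed by the pullback under $f$ of the transition \eqref{eq:trans} for $f'$. This is a transition for $f'f$, cohomologous to a clean one. We integrate $\hw(s_1)\hw_i(s_2)\hw_j(s_3)$ over $W^\circ$ times an edge path in $[0,2]^3$.

Write $e_\nu$ for the step in which $s_\nu$ goes from 0 to 1, and $e'_\nu$ for the step from 1 to 2. The cocycle vanishes wherever two parameters equal the same integer. Hence the paths
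\[
e_3e_3'e_2e_2'e_1e_1'\qquad\text{and}\qquad e_3e_2e_1e_3'e_2'e_1'
\]
give $\Theta_{i,j}(f'f)$ and $\Theta_{i,j}(f)+\Theta_{i,j}(f')$, respectively. They differ by three interchanges of a primed and an unprimed step. On each corresponding square, one factor is clean, one is narrow, and the third is constant and so has both properties. Stokes' theorem shows that the two integrals agree.

Under the last hypothesis of the lemma, $\hw(s_1)\hw_i(s_2)\hw_j(s_3)$ has compact support over the whole cube $I^3$. Deforming the path $e_3e_2e_1$ to the diagonal gives \eqref{eq:cube}. If $H$ is an isotopy, we may take $\eta=0$, and \eqref{eq:cube} gives $\Theta_{i,j}(f)=\int\hH^*(\omega\,\omega_i\,\omega_j)=0$. Finally $\omega\,f^*\omega_j=0$ for large $j$, since $h$ is bounded on the support of $f^*\omega$.
\end{proof}

\subsection{A computation in a model}

Let $M_0=(S^2\times D^2)\natural(S^1\times D^3)$. Let $S$ be the core sphere and $g$ a generator of $\pi_1(M_0)$. Let $X_0$ be the universal cover of $M_0^+$, and put $W_0=X_0^2/\langle g\rangle$. Write $\Delta_g\subset W_0$ for the graph of $g$, and let the subscript $g$ denote translation by $g$ in the second factor. Take $f_0=f_{S,g}$ from Proposition~\ref{prop:real}, together with a homotopy $H$ and a collision cochain $\eta$.

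\begin{lemma}\label{lem:model}
Let $w$ be a 3-cocycle on $W_0$ which vanishes near $\Delta\cup\Delta_g$. Let $\Xi$ be a 3-chain in $W_0$ whose boundary is the difference of the copies of $S$ in $\Delta_g$ and $\Delta$. Then, with a sign independent of $w$,
\[
\int_{W_0\times I}\eta\;\hH^*w\;\eta_g=\pm\langle w,\Xi\rangle .
\]
\end{lemma}

\begin{proof}
Let $D$ be a normal disk of $S$, extended far into the collar. By Lemma~\ref{lem:closed0} and \eqref{eq:real}, $d_g(HD)=\pm1$. By \eqref{eq:stokes}, the restriction of $\eta$ to $\Delta_g\times I$ is therefore dual to $\pm[S]\in H_2(M_0)\cong\Z$.

The groups $H_2(X_0^2)$ and $H_4(X_0^2)$ are free $\Z[g^{\pm1}]$-modules. So $H_*(W_0)$ is free abelian and concentrated in degrees $0,1,2,4$. Since $\Delta$ is a retract of $W_0$, we get $H^3(W_0,\Delta)=H^6(W_0,\Delta)=0$. We can thus write
\[
w=\delta\sigma,\qquad \sigma U_g=\delta\kappa,
\]
with $\sigma$ and $\kappa$ vanishing near $\Delta$.

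The cochain $\delta\eta$ is supported on $\hH^{-1}(\Delta)$, near which $\hH^*\sigma$ and $\hH^*\kappa$ vanish. Integration by parts turns the integral into
\[
\pm\int\eta\;\hH^*\sigma\;\delta\eta_g=\pm\Bigl(\int\eta\;\delta\hH^*\kappa-\int\eta\;\hH^*\sigma\;U'_g\Bigr).
\]
The first term on the right vanishes by another integration by parts. The second is $\int_{\Delta_g\times I}\eta\,\hH^*\sigma$. Up to sign this is the value of $\sigma$ on the copy of $S$ in $\Delta_g$, which is $\pm\langle w,\Xi\rangle$.
\end{proof}

\subsection{Realization}

\begin{proof}[Proof of Proposition~\ref{prop:triple}]
Let $k>10c$ and $p=3k$. Choose a small 3-ball $B\subset X$, of height variation less than 1, and put $S=\partial B$. Choose a path $\zeta$ from $y\in S$ to $t^py$ with $\zeta\cdot t^kB=1$, and with $\zeta\cdot t^nB=0$ for all other $n\notin p\Z$. A regular neighborhood of the projection of $S\cup\zeta$ gives an embedding $M_0^+\subset M$ sending $g$ to $t^p$. Let $f_k$ be the extension of $f_0$ by the identity. Its support lies in a thin neighborhood of a graph, so the supports for different $k$ can be chosen disjoint.

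The space $W_0$ is an open subset of $X^2/\pi$. Extend the homotopy $H$ by the identity. Construct $\eta$ on $W_0$ using the restriction of $U$, and extend it by zero. This is a collision cochain for $f_k$.

Let $O\subset W$ be the preimage of $W_0$. It consists of the pairs lying in a common $\pi$-translate of $X_0$, and one of its components is a copy of $W_0$. By \eqref{eq:mal}, the set $O_m$ meets $O_n\cup\Delta_n$ only if $p$ divides $m-n$, and $O\cap O_p=W_0$.

Suppose that $|i-k|<2c$ and $|j-p|<2c$. The transition \eqref{eq:trans} vanishes near $\Delta_n$ unless $n$ is within $c$ of $p\Z$, so \eqref{eq:cube} applies. Expand the product in \eqref{eq:cube}. A term containing two translates of $\hH^*\omega$ vanishes. A term containing two translates of $\eta$ vanishes unless their indices differ by a multiple of $p$. After translating the remaining terms, we obtain
\[
\Theta_{i,j}(f_k)=\sum_m q_m\,q_{p+m-j}\int_{W_0\times I}\eta\;\hH^*\omega_{i-m}\;\eta_p .
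\]

Put $r=i-m$, so that $|r-k|<3c$. Then $\omega_r$ is a cocycle on $W_0$ to which Lemma~\ref{lem:model} applies. The graph of $t^p$ on $S$ is homologous in $S\times t^pS$ to $S\times t^py+y\times t^pS$. The diagonal of $S$ is homologous in $S\times S$ to $S\times y+y\times S$. Also $y\times S=t^py\times t^pS$ in $W_0$. We may therefore take
\[
\Xi=S\times\zeta-\zeta\times t^pS,
\]
up to chains on which $h$ is within 1 of $0$ or $p$, where $\omega_r$ vanishes. Fill in $S$ by $B$ and use $\delta\omega_r=\sum q_nU_{r+n}$. This gives
\[
\langle\omega_r,\Xi\rangle=\sum_nq_n\bigl(\pm\,\zeta\cdot t^{r+n}B\pm\zeta\cdot t^{p-r-n}B\bigr)=\pm q_{k-r},
\]
since $p-r-n$ is within $4c$ of $2k$. The signs do not depend on $r$. Hence $\Theta_{i,j}(f_k)=\pm\sum_mq_m\,q_{k+m-i}\,q_{p+m-j}$. Equivalently,
\[
\sum_{|i-k|<2c,\ |j-p|<2c}\Theta_{i,j}(f_k)\,z_1^iz_2^j=\pm z_1^kz_2^p\,Q(z_1z_2)\,Q(z_1^{-1})\,Q(z_2^{-1}).
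\]
The right side is primitive. So some integer combination $\chi_k$ of these $\Theta_{i,j}$ satisfies $\chi_k(f_k)=1$. Since $j>3k-2c$, Lemma~\ref{lem:theta} shows that each mapping class is killed by almost all $\chi_k$.
\end{proof}

\section{Structures in the mapping class groups}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If every slab functional is zero, Proposition~\ref{prop:triple} and Lemma~\ref{lem:retract} give a common $\Z^\infty$ retract. Otherwise, Proposition~\ref{prop:inf} applies with $R=\Q$. Under the hypothesis of (2) it applies with $R=\Z$, by Lemma~\ref{lem:int}. The classes $f_{a,t^p}$ commute by Proposition~\ref{prop:real}, so Lemma~\ref{lem:retract} gives both assertions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
For closed $M$ with one-ended fundamental group, $H_3(\tM)\cong H^1(\pi;\Z\pi)=0$. Hence Theorem~\ref{thm:A}(2) applies.

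Let $M=\partial T$, where $T$ is a 5-dimensional thickening of an aspherical 2-complex. Then $\pi_1(M)\cong\pi_1(T)$ is torsion-free, and $\tM$ bounds the contractible manifold $\widetilde T$. Any two 2-cycles in $\tM$ bound in $\widetilde T$, so their intersection number is zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
The manifold $M$ is homotopy equivalent to a wedge of circles \cite[Proposition 11.6C]{FQ}. It therefore satisfies the hypotheses of Theorem~\ref{thm:A} and has no nonzero slab functional. The meridians generate $\pi$, so the balls and paths in the proof of Proposition~\ref{prop:triple} can be chosen over a collar of $\partial M$. Every homeomorphism is isotopic to one which is the identity on this collar. Thus the resulting common retract is central, and a central retract is a direct factor.
\end{proof}

The manifold in Corollary~\ref{cor:D} is non-smoothable whenever the link is not smoothly slice in any homotopy 4-ball. Such freely slice links exist with any number of components \cite[Section 6]{Cha}.

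\end{document}
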